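\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\hh}{\hat h}
\newcommand{\Kbar}{\overline K}
\newcommand{\Ut}{\widetilde U}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Small points over division fields]{Small points on elliptic surfaces over division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

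\begin{abstract}
We prove the degree one form of R\'emond's generalized Lehmer conjecture for non-isotrivial elliptic curves $E$ over the function field $K$ of a complex curve. If $\Gamma$ is the group of all division points of a finitely generated subgroup of $E(\Kbar)$, then the canonical height is bounded away from zero on $E(K(\Gamma))\setminus\Gamma$. In particular, $E(K(\Gamma))/\Gamma$ is free abelian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in the theory of heights is to locate the points of small height that are defined over a given infinite extension. For fields generated by torsion points there are well-known answers. Amoroso and Dvornicich \cite{AD00} showed that the Weil height on $\QQ^{\rm ab}$ is either zero or bounded below. Habegger \cite{Hab13} proved the same for the canonical height of an elliptic curve $E/\QQ$ over $\QQ(E_{\rm tors})$.

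Once the division points of a point of infinite order are adjoined, points of arbitrarily small positive height do appear. R\'emond \cite{Rem17} conjectured that the obvious ones are the only ones. Call a subgroup $\Gamma\subset E(\Kbar)$ \emph{saturated} if $nP\in\Gamma$ with $n\geq1$ implies $P\in\Gamma$. Let $K$ be a number field, and let $\Gamma$ be saturated, of finite rank and stable under ${\rm End}(E)$. The conjecture predicts that
\begin{equation}\label{eq:remond}
\hh(P)\geq\frac{c}{[K(\Gamma)(P):K(\Gamma)]}\qquad\text{for all }P\notin\Gamma,
\end{equation}
and it has versions for tori and abelian varieties. The restriction of \eqref{eq:remond} to points of $E(K(\Gamma))$ is known as the \emph{degree one form}, see \cite{Gri17}. Amoroso \cite{Amo16} proved a statement of this kind for the multiplicative group and the $3$-power roots of $2$. Group-theoretic consequences of the conjecture were established in \cite{Pot21, CD25}. We know of no earlier proof of the degree one form for a saturated group of positive rank on an elliptic curve.

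We treat the problem over the function field $K=\CC(X)$ of a smooth projective curve, for $E$ with non-constant $j$-invariant. Here the bounds of Lang type in \cite{HS88, LY26, GG26} have constants depending on the base curve. The bounds of Lehmer type in \cite{HS90, Sil24} give $\hh(P)\gg[K(P):K]^{-2}$. Neither kind is uniform in the infinite extension $K(\Gamma)/K$. We obtain the following.

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve over $K=\CC(X)$ with $j(E)\notin\CC$, and let $\Gamma\subset E(\Kbar)$ be a saturated subgroup of finite rank. There is a constant $c>0$ such that
\[
\hh(P)\geq c\qquad\text{for all }P\in E(K(\Gamma))\setminus\Gamma.
\]
\end{theorem}

Throughout, $\hh(P)=\langle P,P\rangle/[K':K]$ for $P\in E(K')$, where $\langle\cdot,\cdot\rangle$ is Shioda's height pairing over the finite extension $K'$.

\begin{example}
Let $E$ be the Legendre curve $y^2=x(x-1)(x-\lambda)$ over $K=\CC(\sqrt{2-\lambda})$. The point $Q=(2,\sqrt{4-2\lambda})$ has infinite order. Let $K_n$ be the field generated by all solutions of $nR=Q$. These solutions have height $\hh(Q)/n^2$, and \cite{Sil24} gives a lower bound of order $n^{-10}$ for all non-torsion points of $E(K_n)$. By Theorem \ref{thm:main}, every point of $E(K_n)$ that is linearly independent of $Q$ has height at least $c$, with $c$ independent of $n$.
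\end{example}

\subsection{The general setting}
Our argument applies to a larger field than $K(\Gamma)$. For a finite set $\Sigma\subset X$, let $K_\Sigma^{\rm ab}$ be the maximal abelian extension of $K$ unramified outside $\Sigma$. The function fields of the modular curves of all finite index subgroups of $\SL_2(\ZZ)$, congruence or not, generate a Galois extension of $\CC(j)$. We embed $\CC(j)$ in $K$ by $j\mapsto j(E)$, and write $K^{\rm mod}$ for the compositum of this extension with $K$.

\begin{theorem}\label{thm:general}
Let $E$, $K$ and $\Gamma$ be as in Theorem \ref{thm:main}, let $\Sigma\subset X$ be finite, and let $L$ be a finite extension of $K(\Gamma)\cdot K^{\rm mod}\cdot K_\Sigma^{\rm ab}$. There is a constant $c>0$ such that $\hh(P)\geq c$ for all $P\in E(L)\setminus\Gamma$.
\end{theorem}

\begin{remark}
The constant depends on $L$. We do not prove the dependence on the degree predicted by \eqref{eq:remond}, and we make no claim over number fields. The analogue of Theorem \ref{thm:main} for the multiplicative group is false: the functions $t^{1/n}-1$ have height $1/n$ over $\CC(t)$.
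\end{remark}

\subsection{Application to Mordell--Weil lattices}
Theorem \ref{thm:general} gives a form of Lang's height inequality whose constant is the same for all finite subextensions of $L$, although their genera are unbounded.

\begin{corollary}\label{cor:lattice}
Let $L$ and $c$ be as in Theorem \ref{thm:general}, and let $K'\subset L$ be finite over $K$. For the height pairing over $K'$, every $P\in E(K')\setminus\Gamma$ has squared distance at least $c\,[K':K]$ from the real span of $E(K')\cap\Gamma$.
\end{corollary}

The linear growth in $[K':K]$ cannot be improved, as one sees by keeping $P$ fixed.

\subsection{Application to the structure of $E(L)$}
The group $E(L)$ contains the divisible group $\Gamma$. The next statement is the counterpart of the freeness results in \cite{Pot21, CD25}.

\begin{corollary}\label{cor:free}
For $L$ as in Theorem \ref{thm:general}, the group $E(L)$ is the direct sum of $\Gamma$ and a free abelian group.
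\end{corollary}

\subsection{Strategy of the proof}
As in \cite{AD00, Hab13, Amo16}, we show that certain differences of Galois conjugates of a small point vanish, and then descend. Those papers use congruences at finite places. We use instead the Betti coordinates of the conjugates in one fixed fiber.

The height is the integral of the Betti form \cite{CDMZ22}, so a section of small height has almost constant Betti coordinates along any fixed path. On the other hand, a non-zero section meets the zero section non-negatively. This prevents a non-zero point of small height from having most of its conjugates near the origin (Lemma \ref{lem:criterion}). We apply this criterion in two ways.

\subsection*{Descending to modular curves}
If a small point is fixed by the kernel of the monodromy of $E$, then a multiple of it equals its trace to a modular curve. It is then torsion by a theorem of Shioda. The use of traces together with Shioda's theorem is due to Corvaja and Zannier \cite{CZ21}.

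\subsection*{Descending the Kummer tower}
The monodromy of $\Gamma$ contains a lattice of translations. A fixed translation moves the Betti coordinates of a small point very little, but we need such a bound for infinitely many translations at once. At a multiplicative fiber, one Betti coordinate has a limit which is \emph{exactly} invariant under the local monodromy. Commutators with that monodromy then give a uniform bound on a sublattice of half the rank. This device is familiar from Mautner's lemma and from proofs of property (T), cf.\ \cite{Sha99}. Three such sublattices show that second differences are small, hence zero, in the manner of the linearity test of \cite{BLR93}. It follows that a conjugate of our point has the same Kummer cocycle as a small point of $\Gamma$, which we subtract.

\section{Preliminaries}

Both theorems may be proved after replacing $K$ by a finite extension and enlarging $\Sigma$. We therefore assume that
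\begin{itemize}
\item $E[3]\subset E(K)$, so that $E$ is semistable;
\item $\Gamma\otimes\QQ$ has a basis $Q_1,\dots,Q_k\in\Gamma\cap E(K)$;
\item $\Sigma$ contains the poles of $j(E)$, and $L=K(\Gamma)\cdot K^{\rm mod}\cdot K^{\rm ab}_\Sigma$.
\end{itemize}
Implied constants may depend on these data and on the auxiliary choices below. They never depend on the point $P$.

\subsection{Betti coordinates}
Let $U=X\setminus\Sigma$, with universal cover $\Ut$ and deck group $\pi$. We realize the maximal extension $K^U$ of $K$ unramified over $U$ as a field of meromorphic functions on $\Ut$. The group $\pi$ acts on $K^U$ and on $E(K^U)$ with finite orbits.

Let $\rho\colon\pi\to\SL(V)$ be the monodromy on the first homology $V\cong\ZZ^2$ of the fibers, and put $\pi_0=\ker\rho$. An oriented basis of $V$ gives a period map $\tau\colon\Ut\to\HH$ and identifies $\rho(\pi)$ with a subgroup $\Delta$ of the principal congruence subgroup of level $3$. The classifying map of $E$ is algebraic and non-constant, so $\Delta$ has finite index. The curve $E$ is the pullback of the universal elliptic curve under a dominant morphism
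\[
\varphi\colon U\longrightarrow Y=\Delta\backslash\HH.
\]
Let $e$ be its degree. We fix $p_0\in\Ut$ lying over a fiber of $\varphi$ that has $e$ distinct points.

The fibers $\CC/(\ZZ\tau+\ZZ)$ over $\Ut$ are identified with $\TT=(V\otimes\RR)/V$ by writing $z=r\tau+s$ with $r,s\in\RR$. A point $P\in E(K^U)$ thus defines its \emph{Betti map} $\beta_P\colon\Ut\to\TT$, and
\begin{equation}\label{eq:equivariance}
\beta_{\gamma P}(p)=\rho(\gamma)\beta_P(\gamma^{-1}p),\qquad\gamma\in\pi.
\end{equation}
The homomorphism $b\colon E(K^U)\to\TT$ given by $b(P)=\beta_P(p_0)$ is injective on torsion points.

We write $|\cdot|$ for the distance to the origin in $\TT\cong\RR^2/\ZZ^2$ or in $\RR/\ZZ$. If a function on a group factors through a finite quotient, then $\EE$ denotes its average. For a homomorphism $f$ from a $\pi$-stable subgroup of $E(K^U)$ to $\TT$ or $\RR/\ZZ$, and for $P$ in that subgroup, set
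\[
\|f\|_P=\Big(\EE_{\gamma\in\pi}\,|f(\gamma P)|^2\Big)^{1/2}.
\]
This satisfies the triangle inequality in $f$. Writing composition as juxtaposition, we also have
\begin{equation}\label{eq:invariance}
\|f\gamma\|_P=\|f\|_P\qquad\text{for all }\gamma\in\pi.
\end{equation}

\subsection{The height as an integral}
Let $z=r\tau+s$ be a holomorphic logarithm of $P$ on $\Ut$, and put $y={\rm Im}\,\tau$. The form $\theta=dz-r\,d\tau=\tau\,dr+ds$ has type $(1,0)$, so the Betti form
\[
\Omega_P=ds\wedge dr=\frac{i}{2y}\,\theta\wedge\overline\theta
\]
is non-negative. If $P$ is defined over a finite cover of $U$, the integral of $\Omega_P$ over that cover is $\frac12\langle P,P\rangle$. This is \cite[Theorem 3.2]{CDMZ22}, which is stated for pullbacks of the Legendre family; both sides scale by the degree under base change. The average of the forms $\Omega_{\gamma P}$ descends to $U$, and we get
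\begin{equation}\label{eq:energy}
\hh(P)=2\int_U\EE_\gamma\,\Omega_{\gamma P}.
\end{equation}

\begin{lemma}\label{lem:path}
For every compact set $Z\subset\Ut$ and every $P\in E(K^U)$,
\[
\EE_\gamma\sup_{p,p'\in Z}|\beta_{\gamma P}(p)-\beta_{\gamma P}(p')|^2\ll_Z\hh(P).
\]
In particular, $\|b\sigma-b\|_P\ll_\sigma\hh(P)^{1/2}$ for each $\sigma\in\pi_0$.
\end{lemma}

\begin{proof}
In a local coordinate $\zeta$ we have $\theta=g\,d\zeta$ with $g=z'-r\tau'$. Since $r={\rm Im}(z)/y$, we find $\partial r/\partial\zeta=g/(2iy)$, and therefore
\[
\frac{\partial g}{\partial\overline\zeta}=\frac{\tau'}{2iy}\,\overline g.
\]
This is a real-linear elliptic system whose coefficients are smooth and independent of $P$. By interior estimates, the supremum of $|g|^2$ on a small disc is bounded by a constant times the integral of $\Omega_P$ over a larger disc. As $\theta=\tau\,dr+ds$, the same bound holds for $|d\beta_P|^2$.

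Any two points of $Z$ are joined by a path of bounded length in a fixed compact set. Cover that set by finitely many small discs, average over the conjugates of $P$, and apply \eqref{eq:energy}. The last assertion follows because $b(\sigma P)=\beta_P(\sigma^{-1}p_0)$ by \eqref{eq:equivariance}.
\end{proof}

\subsection{Cusps}
Let $v$ be a pole of $j(E)$, of order $d_v$. A \emph{cusp} over $v$ is a component of the preimage in $\Ut$ of a small punctured disc around $v$. Its stabilizer is generated by an element $u\in\pi$, and $\rho(u)$ is a non-trivial unipotent. Let $\xi\colon V\to\ZZ$ be a primitive functional vanishing on the line fixed by $\rho(u)$. We use the same letter for the induced map $\TT\to\RR/\ZZ$.

\emph{Every} primitive functional on $V$ arises from a cusp in this way. Indeed, $\varphi$ extends to a surjection of complete curves, and the cusps of $Y$ correspond to the $\Delta$-orbits of lines in $V\otimes\QQ$.

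\begin{lemma}\label{lem:cusp}
For each cusp there is a homomorphism $\nu\colon E(K^U)\to\QQ/\ZZ$ such that
\[
\nu u=\nu\qquad\text{and}\qquad\|\nu-\xi b\|_P\ll\hh(P)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose the basis of $V$ so that $\xi$ is the coordinate $r$. For a suitable punctured disc, $\tau$ identifies the cusp with a half-plane $y>y_0$, on which $u$ acts by $\tau\mapsto\tau+d_v$. Choose $a\geq1$ such that $u^a$ fixes all conjugates of $P$, and put $\ell=ad_v$.

Over the disc with coordinate $e^{2\pi i\tau/\ell}$, the point $P$ extends to a section of the N\'eron model. By Tate's uniformization, $e^{2\pi iz}$ is a meromorphic function on this disc, with no zero or pole away from the center. Hence
\[
z=\nu\tau+h(\tau),\qquad\nu\in\tfrac1\ell\ZZ,
\]
where $h$ is holomorphic, $\ell$-periodic and bounded as $y\to\infty$. Put $\psi={\rm Im}\,h$, so that $r=\nu+\psi/y$. We define $\nu(P)$ to be the class of $\nu$ modulo $\ZZ$. It is the limit of $\xi\beta_P$ as $y\to\infty$. Thus $\nu$ is a homomorphism, and $\nu u=\nu$ by \eqref{eq:equivariance}.

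We have ${\rm Re}(dz/d\tau-r)=\partial_y\psi-\psi/y$. The $n$-th Fourier mode of the harmonic function $\psi$ is proportional to $e^{-2\pi|n|y/\ell}$, so the operator $\partial_y-1/y$ multiplies it by $-(2\pi|n|/\ell+1/y)$. On each horizontal line, Parseval's identity gives
\[
\int_0^\ell|r-\nu|^2\,d({\rm Re}\,\tau)\leq\int_0^\ell\Big|\frac{dz}{d\tau}-r\Big|^2d({\rm Re}\,\tau).
\]
The integrand on the right is $y$ times the density of $\Omega_P$. Integrate over $y_0+1\leq y\leq y_0+2$ and average over the conjugates of $P$. The domain consists of $a$ translates, under powers of $u$, of the fixed rectangle $Z=[0,d_v]\times[y_0+1,y_0+2]$. After averaging, all translates contribute equally. By \eqref{eq:energy},
\[
\EE_\gamma\int_Z|\xi\beta_{\gamma P}-\nu(\gamma P)|^2\ll\hh(P).
\]
Lemma \ref{lem:path}, applied to $Z\cup\{p_0\}$, completes the proof.
\end{proof}

The value $\nu(P)$ records the component of the multiplicative fiber that $P$ meets. Let $B_2$ be the function of period one that equals $t^2-t+\frac16$ on $[0,1]$. For a non-zero section $P$ of a semistable elliptic surface with zero section $O$, one has
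\[
\langle P,P\rangle=2(P\cdot O)+\sum_w n_wB_2(a_w/n_w),
\]
where the sum is over the singular fibers, the fiber at $w$ has type $I_{n_w}$, and $P$ meets its component $a_w\in\ZZ/n_w\ZZ$. See \cite[Theorem 8.6]{Shi90} and \cite[Section 2.3]{Elk06}. Choose one cusp over each pole $v$ of $j(E)$, with homomorphism $\nu_v$. Applying the formula over a Galois field of definition and using $P\cdot O\geq0$, we obtain
\begin{equation}\label{eq:lower}
\hh(P)\geq\sum_vd_v\,\EE_\gamma B_2\big(\nu_v(\gamma P)\big)\qquad\text{for all }P\in E(K^U)\setminus\{0\}.
\end{equation}

\subsection{Division points}
Lift each $\beta_{Q_i}$ to a continuous map $\widetilde\beta_i\colon\Ut\to V\otimes\RR$. Since $Q_i$ is fixed by $\pi$, there is a cocycle $\kappa=(\kappa_1,\dots,\kappa_k)\colon\pi\to V^k$ with
\[
\rho(\gamma)\widetilde\beta_i(\gamma^{-1}p)=\widetilde\beta_i(p)+\kappa_i(\gamma).
\]
For $a\in\QQ^k$, let $Q(a)\in\Gamma$ be the division point whose Betti map is $\sum_ia_i\widetilde\beta_i$. Every point of $\Gamma$ is the sum of some $Q(a)$ and a torsion point. Identifying torsion points with their Betti coordinates, we have
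\begin{equation}\label{eq:kummer}
\gamma Q(a)=Q(a)+\sum_ia_i\kappa_i(\gamma)\qquad\text{and}\qquad\hh(Q(a))\ll\sum_ia_i^2.
\end{equation}

The restriction of $\kappa$ to $\pi_0$ is a homomorphism. Let $\pi_\Gamma$ be its kernel, which is normal in $\pi$, and let $M\subset V^k$ be its image. Let $K_\Gamma\subset K^U$ be the fixed field of $\pi_\Gamma$. It contains $K(\Gamma)$ by \eqref{eq:kummer}. It also contains $K^{\rm mod}$, because $\pi_0$ fixes $\tau$.

Each $w\in M$ acts on $E(K_\Gamma)$ by an automorphism $\sigma_w$, and
\begin{equation}\label{eq:conjugation}
\sigma_w\sigma_{w'}=\sigma_{w+w'},\qquad\gamma\sigma_w\gamma^{-1}=\sigma_{\rho(\gamma)w}.
\end{equation}

\section{Small points of $E(L)$}

We begin with the criterion that turns an approximate relation between conjugates into an exact one.

\begin{lemma}\label{lem:criterion}
There is $\varepsilon>0$ such that every $P\in E(K^U)$ with $\hh(P)\leq\varepsilon$ and $\|b\|_P^2\leq\varepsilon$ is zero.
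\end{lemma}

\begin{proof}
Suppose that $P\neq0$. Since $B_2(t)\geq\frac16-|t|$, inequality \eqref{eq:lower} gives
\[
\hh(P)\geq\sum_vd_v\Big(\frac16-\|\nu_v\|_P\Big).
\]
The sum is non-empty because $j(E)$ is not constant. By Lemma \ref{lem:cusp} we have $\|\nu_v\|_P\ll\|b\|_P+\hh(P)^{1/2}\ll\varepsilon^{1/2}$. This is a contradiction for small $\varepsilon$.
\end{proof}

\subsection{Descent via traces to modular curves}
We use Shioda's theorem \cite[Theorem 5.1]{Shi72}: if $\Delta'\subset\SL_2(\ZZ)$ has finite index and $-1\notin\Delta'$, then the elliptic modular surface of $\Delta'$ has only finitely many sections. No congruence condition is needed.

\begin{proposition}\label{prop:modular}
There is $\varepsilon'>0$ such that every $P\in E(K^U)$ that is fixed by $\pi_0$ and satisfies $\hh(P)\leq\varepsilon'$ is torsion.
\end{proposition}

\begin{proof}
Since $\Delta$ acts freely on $\HH$, we have $\Ut/\pi_0=U\times_Y\HH$. The fiber of this space over $\tau(p_0)$ consists of $e$ points. Fix lifts $p_1,\dots,p_e\in\Ut$ of them.

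The point $P$ is fixed by $\rho^{-1}(\Delta')$ for some normal subgroup $\Delta'\subset\Delta$ of finite index. Let $F'$ be the function field of $\Delta'\backslash\HH$. Then $P$ is defined over $K'=KF'$, and $[K':F']=e$. The trace $\Tr\colon E(K')\to E(F')$ commutes with $\pi$, and its values are torsion by Shioda's theorem. The point $D=eP-\Tr P$ therefore satisfies
\[
\hh(D)=e^2\hh(P)\qquad\text{and}\qquad b(\gamma D)=\sum_{i=1}^e\big(\beta_{\gamma P}(p_0)-\beta_{\gamma P}(p_i)\big).
\]
Neither $e$ nor the points $p_i$ depend on $\Delta'$, so $\|b\|_D^2\ll\hh(P)$ by Lemma \ref{lem:path}. If $\hh(P)$ is small enough, Lemma \ref{lem:criterion} gives $D=0$. Hence $eP$ is torsion.
\end{proof}

As a consequence, the group $M$ is as large as possible. For $k=1$ this is a theorem of Corvaja and Zannier \cite{CZ21}.

\begin{corollary}\label{cor:monodromy}
The subgroup $M\subset V^k$ has finite index.
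\end{corollary}

\begin{proof}
The space $M\otimes\QQ$ is stable under $\rho(\pi)$, which spans ${\rm End}(V\otimes\QQ)$. It is therefore of the form $W\otimes V$ for a subspace $W\subset\QQ^k$. Suppose that a non-zero $a\in\QQ^k$ is orthogonal to $W$. By \eqref{eq:kummer}, the non-torsion points $Q(a/n)$ are fixed by $\pi_0$, and their heights tend to zero as $n\to\infty$. This contradicts Proposition \ref{prop:modular}.
\end{proof}

\subsection{Descent via commutators at the cusps}
The constant in Lemma \ref{lem:path} depends on the element of $\pi_0$. The next lemma removes this dependence for one Betti coordinate and one family of translations.

\begin{lemma}\label{lem:uniform}
Let $\xi\colon V\to\ZZ$ be a primitive functional. There is $n_\xi\geq1$ such that $n_\xi(\ker\xi)^k\subset M$ and
\[
\|\xi b(\sigma_w-1)\|_P\ll_\xi\hh(P)^{1/2}
\]
uniformly for $w\in n_\xi(\ker\xi)^k$ and $P\in E(K_\Gamma)$.
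\end{lemma}

\begin{proof}
Choose a cusp with functional $\xi$, and let $u$ and $\nu$ be as in Lemma \ref{lem:cusp}. For $w\in M$, put $\delta(w)=\|\nu\sigma_w-\nu\|_P$. By \eqref{eq:invariance}, the function $\delta$ is even and subadditive. By Lemma \ref{lem:cusp} and \eqref{eq:invariance},
\begin{equation}\label{eq:delta}
\delta(w)=\|\xi b(\sigma_w-1)\|_P+O\big(\hh(P)^{1/2}\big)
\end{equation}
uniformly in $w$.

Write $\rho(u)=1+N$, so that $N^2=0$. Using $\nu u=\nu$ and \eqref{eq:conjugation}, we find for every $a\in\ZZ$ that
\[
\nu\sigma_{w+aNw}-\nu=\nu u^a\sigma_wu^{-a}-\nu=(\nu\sigma_w-\nu)u^{-a}.
\]
Hence $\delta(w+aNw)=\delta(w)$, and so $\delta(aNw)\leq2\delta(w)$.

Fix a basis $w_1,\dots,w_{2k}$ of $M$. For all integers $a_i$ we obtain
\[
\delta\Big(\sum_ia_iNw_i\Big)\leq2\sum_i\delta(w_i)\ll\hh(P)^{1/2},
\]
where the last step uses \eqref{eq:delta} and Lemma \ref{lem:path} for the finitely many $w_i$. By \eqref{eq:delta} again, the required bound holds on all of $NM\subset M$. This group has finite index in $(\ker\xi)^k$ by Corollary \ref{cor:monodromy}.
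\end{proof}

Let $e_1,e_2$ be a basis of $V$, with dual basis $\xi_1,\xi_2$, and put $b_i=\xi_ib$. Let $n$ be a common multiple of $n_{\xi_1}$, $n_{\xi_2}$ and $n_{\xi_1+\xi_2}$. Then $M'=nV^k$ is contained in $M$ and is stable under $\rho(\pi)$.

\begin{proposition}\label{prop:kummer}
Let $P\in E(K_\Gamma)$ have sufficiently small height. Then there are $\gamma\in\pi$ and $R\in\Gamma$ such that $\hh(R)\ll\hh(P)$ and $\gamma P-R$ is fixed by $\sigma_w$ for all $w\in M'$.
\end{proposition}

\begin{proof}
For $m\in\ZZ^k$, let $A_m$ and $A'_m$ be the automorphisms $\sigma_w$ with $w=nm\otimes e_1$ and $w=nm\otimes e_2$ respectively. They all commute. Write $f\approx f'$ if $\|f-f'\|_P\ll\hh(P)^{1/2}$ uniformly in all the indices that occur. By \eqref{eq:invariance}, this relation is preserved by composing on the right with $\sigma_w$ or $\sigma_w-1$. We claim that
\begin{equation}\label{eq:three}
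b_1(A'_m-1)\approx0,\qquad b_2(A_m-1)\approx0,\qquad b_1(A_m-1)-b_2(A'_m-1)\approx0.
\end{equation}
The first two relations are Lemma \ref{lem:uniform} for $\xi_1$ and $\xi_2$. For $\xi_1+\xi_2$ and $w=nm\otimes(e_1-e_2)$, the same lemma gives $(b_1+b_2)(A_m-A'_m)\approx0$ after composing with $A'_m$. Together with the first two relations, this yields the third.

\emph{Second differences are small.} Let $w,w'\in M'$, and write $\sigma_w=A_mA'_l$ and $\sigma_{w'}=A_{m'}A'_{l'}$. The first relation in \eqref{eq:three} gives $b_1(\sigma_w-1)\approx b_1(A_m-1)$, and likewise for $w'$. Using commutativity, then the third relation, and then the second, we get
\[
b_1(\sigma_w-1)(\sigma_{w'}-1)\approx b_1(A_m-1)(A_{m'}-1)\approx b_2(A'_m-1)(A_{m'}-1)\approx0.
\]
The same holds for $b_2$ by symmetry. Thus
\begin{equation}\label{eq:second}
b(\sigma_w-1)(\sigma_{w'}-1)\approx0.
\end{equation}

\emph{Second differences vanish.} Put $D_{w,w'}=(\sigma_w-1)(\sigma_{w'}-1)P$, so that $\hh(D_{w,w'})\leq16\hh(P)$. By \eqref{eq:conjugation},
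\begin{equation}\label{eq:conjD}
\gamma D_{w,w'}=(\sigma_{\rho(\gamma)w}-1)(\sigma_{\rho(\gamma)w'}-1)\gamma P.
\end{equation}
The group $M'$ acts on the conjugates of $P$ through $M'/qM'$ for some $q\geq1$, and each $\rho(\gamma)$ permutes this quotient. Averaging over $w,w'\in M'$ and using \eqref{eq:second}, we obtain
\[
\EE_{w,w'}\|b\|^2_{D_{w,w'}}=\EE_{w,w'}\|b(\sigma_w-1)(\sigma_{w'}-1)\|_P^2\ll\hh(P).
\]
If $\hh(P)$ is small, Markov's inequality and Lemma \ref{lem:criterion} show that $D_{w,w'}\neq0$ for less than a quarter of all pairs.

For fixed $w$, the set of $w'$ with $D_{w,w'}=0$ is a subgroup, namely the stabilizer of $(\sigma_w-1)P$. The same is true with $w$ and $w'$ exchanged. Suppose that some $D_{w_0,w_0'}$ is non-zero. Then $D_{w,w_0'}\neq0$ for at least half of all $w$. For each of these, $D_{w,w'}\neq0$ for at least half of all $w'$. This accounts for a quarter of all pairs, a contradiction. Hence all $D_{w,w'}$ vanish.

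By \eqref{eq:conjD}, the map $w\mapsto(\sigma_w-1)\gamma P$ is now a homomorphism on $M'$ for every $\gamma\in\pi$. Its image is finite, so it consists of torsion points.

\emph{The homomorphism comes from $\Gamma$.} Evaluating the three expressions in \eqref{eq:three} at $\gamma P$ gives three homomorphisms $\ZZ^k\to\QQ/\ZZ$ in the variable $m$. Any non-zero homomorphism $\chi\colon\ZZ^k\to\QQ/\ZZ$ satisfies
\[
\EE_m|\chi(m)|^2\gg\EE_m\big|e^{2\pi i\chi(m)}-1\big|^2=2
\]
with an absolute constant. So by \eqref{eq:three}, all three homomorphisms vanish except for a proportion $O(\hh(P))$ of the $\gamma$.

Let $m_1,\dots,m_k$ be the standard basis of $\ZZ^k$. By Lemma \ref{lem:path} and Markov's inequality, at least half of all $\gamma$ satisfy
\[
\sum_i|b_1(A_{m_i}-1)\gamma P|^2\ll\hh(P).
\]
For small $\hh(P)$ we can choose $\gamma$ with both properties. Let $a_i\in\QQ$ be a representative of $b_1(A_{m_i}-1)\gamma P$ of least absolute value. Then $\sum_ia_i^2\ll\hh(P)$, and for all $m\in\ZZ^k$ we have
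\[
b(A_m-1)\gamma P=(a\cdot m)e_1\qquad\text{and}\qquad b(A'_m-1)\gamma P=(a\cdot m)e_2\qquad\text{in }\TT.
\]
By \eqref{eq:kummer}, the point $R=Q(a/n)$ satisfies the same two identities, and $\hh(R)\ll\hh(P)$. Since $b$ is injective on torsion points, $\gamma P-R$ is fixed by all $A_m$ and $A'_m$.
\end{proof}

\subsection{The height gap}
We now combine the two descents.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We have $L\subset K_\Gamma K_\Sigma^{\rm ab}\subset K^U$. Let $P\in E(K_\Gamma K_\Sigma^{\rm ab})$. We show that $P\in\Gamma$ if $\hh(P)$ is sufficiently small.

First we remove the abelian extension. The image of $\pi_\Gamma$ in $H_1(U,\ZZ)$ is finitely generated. Fix $t_1,\dots,t_h\in\pi_\Gamma$ whose images generate it. The group $\pi_\Gamma\cap[\pi,\pi]$ acts trivially on $K_\Gamma K_\Sigma^{\rm ab}$. Hence, on this field, the $t_i$ commute with all of $\pi$ and generate the action of $\pi_\Gamma$. For $D_i=(t_i-1)P$, Lemma \ref{lem:path} gives
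\[
\|b\|_{D_i}=\|bt_i-b\|_P\ll\hh(P)^{1/2},\qquad\hh(D_i)\leq4\hh(P).
\]
By Lemma \ref{lem:criterion} all $D_i$ vanish, so $P\in E(K_\Gamma)$.

Take $\gamma$ and $R$ as in Proposition \ref{prop:kummer}, and put $P'=\gamma P-R$. Then $\hh(P')\ll\hh(P)$. The subgroup
\[
\pi'=\{g\in\pi:\kappa(g)\in nV^k\}
\]
has finite index in $\pi$ and does not depend on $P$. It corresponds to a finite extension $K'\subset K^U$ of $K$. The kernel of the monodromy of $E$ over $K'$ is $\pi'\cap\pi_0$. This group acts on $E(K_\Gamma)$ through $M'$, so it fixes $P'$. By Proposition \ref{prop:modular}, applied over $K'$, the point $P'$ is torsion. Thus $\gamma P\in\Gamma$. Since $\Gamma$ is stable under $\pi$, we conclude that $P\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
This follows from Theorem \ref{thm:general}, since $K(\Gamma)\subset L$.
\end{proof}

\section{Mordell--Weil groups in division towers}

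Since $E$ is not isotrivial, the Lang--N\'eron theorem shows that $E(K')$ is finitely generated for every finite extension $K'/K$, and $\hh$ extends to a positive definite quadratic form on $E(L)\otimes\RR$. Let $H$ be the orthogonal complement of the finite-dimensional subspace $\Gamma\otimes\RR$, and let $P^\perp\in H$ denote the projection of $P\in E(L)$.

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Let $P\in E(L)\setminus\Gamma$. Theorem \ref{thm:general} applies to $P-R$ for every $R\in\Gamma$. The image of the divisible group $\Gamma$ is dense in $\Gamma\otimes\RR$, so
\begin{equation}\label{eq:discrete}
\hh(P^\perp)=\inf_{R\in\Gamma}\hh(P-R)\geq c.
\end{equation}
For $P\in E(K')$, multiply this inequality by $[K':K]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
By \eqref{eq:discrete}, the map $P\mapsto P^\perp$ embeds $E(L)/\Gamma$ as a discrete subgroup of $H$. Every subgroup of finite rank is then a lattice in a Euclidean space, and hence is free. Moreover $E(L)$ is countable, because $L$ is a countable union of finite extensions of $K$. By Pontryagin's criterion, a countable torsion-free abelian group whose subgroups of finite rank are free is itself free. Thus $E(L)/\Gamma$ is free, and the projection $E(L)\to E(L)/\Gamma$ splits.
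\end{proof}

\end{document}
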